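\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf Symmetry Breaking at the Minimax Levels $2,\dots,N+1$ of the $p$-Laplacian in a Ball\thanks{{\em MSC2020:} Primary 35P30, Secondary 35J92, 35P15, 35B06
\newline \indent\; {\em Key Words and Phrases:} $p$-Laplacian, minimax eigenvalues, radial eigenfunctions, symmetry breaking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
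We prove that the first Dirichlet eigenvalue of the $p$-Laplacian in a half ball is strictly smaller than the second radial eigenvalue of the whole ball, for every $p \in (1,\infty)$ and in every dimension $N \ge 2$. This was known in the plane, through a computer-assisted proof of Benedikt, Dr\'abek, and Girg. It follows that all eigenfunctions of the ball at the minimax levels $2,\dots,N+1$ are nonradial. For $N \ge 3$ and general $p$, this conclusion was available only at the second level.
\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N \ge 2$, and let $1 < p < \infty$. This paper concerns the symmetry of solutions of the eigenvalue problem
\begin{equation} \label{1.1}
- \operatorname{div} \big(|\nabla u|^{p-2}\, \nabla u\big) = \lambda\, |u|^{p-2}\, u, \quad u \in W^{1,p}_0(B).
\end{equation}
We extend all functions by zero to $\R^N$ and put
\[
I(u) = \int_{\R^N} |u|^p, \qquad J(u) = \int_{\R^N} |\nabla u|^p,
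\]
so that the eigenvalues are the critical values of $J$ on
\[
\M = \big\{u \in W^{1,p}_0(B) : I(u) = 1\big\}.
\]
Dr\'abek and Robinson \cite{DR} showed that the minimax levels
\[
\lambda_m := \inf_{\gamma \in \Gamma_m}\, \max_{u \in \gamma(S^{m-1})}\, J(u), \quad m \ge 1,
\]
are eigenvalues, where $\Gamma_m$ consists of the continuous odd maps $S^{m-1} \to \M$.

The first eigenvalue $\lambda_1$ is simple and has a positive radial eigenfunction, while eigenfunctions of all other eigenvalues change sign (see Anane \cite{An} and Lindqvist \cite{Li1}). Moreover, $\lambda_2 > \lambda_1$ (see Anane and Tsouli \cite{AT}), and eigenfunctions belong to $C^1(\overline{B})$ (see Lieberman \cite{Lie}).

Two further eigenvalues come from the symmetries of the ball. The first is
\[
\lambda_\ominus := \inf_{u \in W^{1,p}_0(B^+) \setminus \{0\}}\, \frac{J(u)}{I(u)}, \qquad B^+ = \{x \in B : x_1 > 0\}.
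\]
Its eigenfunction is the odd reflection of the first eigenfunction of $B^+$. The other is the second radial eigenvalue $\lambda_\odot$, that is, the least eigenvalue with a sign-changing radial eigenfunction (see del Pino and Man\'asevich \cite{dPM}). When $p = 2$ these are the squared Bessel zeros $j_{N/2,1}^2$ and $j_{N/2-1,2}^2$, and
\begin{equation} \label{1.2}
\lambda_\ominus < \lambda_\odot
\end{equation}
follows by differentiating the radial eigenfunction with respect to $x_1$. When $p \ne 2$ the derivative of a solution is no longer a solution, and this argument is lost.

For the disk, Parini \cite{Pa} showed that second eigenfunctions are nonradial when $p$ is close to $1$. Benedikt, Dr\'abek, and Girg \cite{BDG} then established \eqref{1.2} for $N = 2$ and all $p$, combining asymptotic analysis with validated computer calculations. Anoop, Dr\'abek, and Sasi \cite{ADS} proved in all dimensions that $\lambda_2 < \lambda_\odot$ by moving the inner nodal ball off center. For later results on the nodal set of second eigenfunctions, see Bobkov and Kolonitskii \cite{BK} and Bobkov \cite{Bo1}. These arguments rely on the minimality of $\lambda_2$. They give neither \eqref{1.2} nor information about the next levels.

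Concerning those levels, Audoux, Bobkov, and Parini \cite{ABP} proved that
\begin{equation} \label{1.3}
\lambda_2 \le \dots \le \lambda_{N+1} \le \lambda_\ominus
\end{equation}
for the eigenvalues defined by the genus, and Bobkov \cite{Bo2} did so for the ones defined above. In \cite{ABP} this is combined with \cite{BDG} to show that third eigenfunctions of the disk are nonradial. The missing step in higher dimensions is \eqref{1.2}, which to our knowledge has remained open for $N \ge 3$. We prove it for all $p$ and $N$ by exhibiting a number between its two sides.

Let $\kappa_N > 1$ be the root of
\begin{equation} \label{1.4}
\kappa^{N-1}\, (\kappa - 1) = 2,
\end{equation}
and let
\begin{equation} \label{1.5}
\pi_p = \frac{2 \pi\, (p - 1)^{1/p}}{p\, \sin (\pi/p)}, \qquad L_p = \frac{5}{8}\, \pi_p + 0.34.
\end{equation}

\begin{theorem} \label{Theorem 1.1}
The inequality \eqref{1.2} holds for all $N \ge 2$ and $p \in (1,\infty)$. More precisely,
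\begin{enumroman}
\item \label{1.1.i} if $1 < p \le 2$, then $\lambda_\ominus < \kappa_N^p\, \lambda_1 \le \lambda_\odot$,
\item \label{1.1.ii} if $p \ge 2$, then $\lambda_\ominus < \big(\lambda_1^{1/p} + L_p\big)^p \le \lambda_\odot$.
\end{enumroman}
\end{theorem}

The obvious estimate $\lambda_\ominus \le 2^p\, \lambda_1$, obtained by inscribing a ball in $B^+$, is too weak already for $p = 2$ and $N = 4$. Indeed, for $p = 2$ the ratio $\lambda_\odot/\lambda_1$ tends to $1$ as $N \to \infty$. For general $p \le 2$ our margin $\kappa_N - 1$ is of order $(\log N)/N$. So the first eigenfunction of $B$ has to be moved into a half space at almost no cost. We do this by compressing one half of it into a thin layer, with a loss of order $1/N$. For $p \le 2$ the compression is chosen so that its Jacobians at any two points $y$ and $-y$ add up to one. The unknown profile of the eigenfunction then drops out of the estimate. What remains is a short list of inequalities between explicit algebraic numbers, which can be checked on a pocket calculator.

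Our symmetry breaking result is the following.

\begin{theorem} \label{Theorem 1.2}
Let $N \ge 2$ and $p \in (1,\infty)$. Then \eqref{1.1} has no nontrivial radial solution for $\lambda_1 < \lambda \le \lambda_\ominus$. In particular, for $m = 2,\dots,N+1$,
\begin{enumroman}
\item $\lambda_m < \lambda_\odot$,
\item every eigenfunction associated with $\lambda_m$ is nonradial.
\end{enumroman}
\end{theorem}

For $m \ge 2$, the $m$-th eigenvalues defined by the genus and by the cohomological index lie in $(\lambda_1,\lambda_m]$ (see \cite{AT,Bo2}), so the theorem covers them too. The scheme of bounding several minimax levels by one sphere of two-bump functions, and comparing the bound with the second radial level, appears in Perera and Tintarev \cite{PT} for the scalar field equation and in \cite{ABP} for the disk. We do not prove the stronger conjecture that $\lambda_2 = \lambda_\ominus$.

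\section{Preliminaries}

Throughout, $\nu = \lambda_1^{1/p}$ and $p' = p/(p-1)$. We write $\phi(|x|)$ for a positive first eigenfunction of $B$, with $\phi(r) = 0$ for $r \ge 1$. For $0 < a < b$, set
\[
\mu(a,b) = \inf_{g \in W^{1,p}_0(a,b) \setminus \{0\}}\, \frac{\int_a^b |g'|^p\, r^{N-1}\, dr}{\int_a^b |g|^p\, r^{N-1}\, dr}.
\]

\begin{lemma} \label{Lemma 2.1}
If $\mu(a,b) \ge \lambda_1/a^p$, then $\lambda_\odot \ge (b/a)^p\, \lambda_1$.
\end{lemma}

\begin{proof}
Take a sign-changing radial eigenfunction with eigenvalue $\lambda$ and dilate it to the ball of radius $b$. It vanishes on some sphere $|x| = \rho \in (0,b)$ without vanishing identically on either side. Testing the equation with its restrictions to the two sides shows that both have Rayleigh quotient $\lambda/b^p$. If $\rho \le a$, the inner one gives $\lambda/b^p \ge \lambda_1/a^p$. If $\rho > a$, the outer one gives $\lambda/b^p \ge \mu(a,b) \ge \lambda_1/a^p$.
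\end{proof}

We need only the following information about $\nu$ and $\phi$.

\begin{lemma} \label{Lemma 2.2}
We have
\begin{enumroman}
\item \label{2.2.i} $N/p \le \nu \le (1 + N/p)\, (1 + p/N)^{N/p}$,
\item \label{2.2.ii} $\displaystyle \int_0^1 |\phi'|^p\, r^{N-2}\, dr \le \nu^p \int_0^1 \phi^p\, r^{N-2}\, dr$.
\end{enumroman}
\end{lemma}

\begin{proof}
\ref{2.2.i} For $u \in \M$, integration by parts and H\"older's inequality give
\[
N = - p \int_B |u|^{p-2}\, u\; x \cdot \nabla u \le p\, J(u)^{1/p}.
\]
On the other hand, the Rayleigh quotient of $1 - |x|$ is $\prod_{j=1}^N (1 + p/j)$, whose logarithm is at most
\[
\int_0^N \log \Big(1 + \frac{p}{t}\Big)\, dt = p\, \log \Big(1 + \frac{N}{p}\Big) + N \log \Big(1 + \frac{p}{N}\Big).
\]

\ref{2.2.ii} We have $\phi'(0) = 0$ and
\[
- \big(r^{N-1}\, |\phi'|^{p-2}\, \phi'\big)' = \nu^p\, r^{N-1}\, \phi^{p-1},
\]
so $\phi' \le 0$ and $|\phi'|^{p-1} = O(r)$ as $r \to 0$. Multiplying by $\phi/r$ and integrating by parts therefore produces no boundary terms, and yields
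\[
\int_0^1 |\phi'|^p\, r^{N-2}\, dr + \int_0^1 |\phi'|^{p-1}\, \phi\, r^{N-3}\, dr = \nu^p \int_0^1 \phi^p\, r^{N-2}\, dr.
\]
The second integral is nonnegative.
\end{proof}

Denote by $\avg{\cdot}$ the mean value over $\omega \in S^{N-1}$. From
\[
\avg{|\omega_1|^q} = \frac{\Gamma(N/2)\, \Gamma((q+1)/2)}{\sqrt{\pi}\; \Gamma((N+q)/2)}, \quad q \ge 0,
\]
we get
\begin{equation} \label{2.1}
\avg{|\omega_1|^q} = \frac{q - 1}{N + q - 2} \avg{|\omega_1|^{q-2}}, \quad q \ge 2.
\end{equation}
In particular, $\avg{\omega_1^2} = 1/N$ and $\avg{\omega_1^4} = 3/(N(N+2))$.

\begin{lemma} \label{Lemma 2.3}
If $p \ge 2$ and $\tau = \avg{|\omega_1|^p}^{2/p}$, then $\nu\, \tau \le e$.
\end{lemma}

\begin{proof}
Since $\avg{|\omega_1|^{p-2}} \le \avg{|\omega_1|^p}^{1 - 2/p}$, \eqref{2.1} gives $\tau \le (p-1)/(N+p-2)$. By Lemma \ref{Lemma 2.2} \ref{2.2.i},
\[
\nu\, \tau \le \left(1 + \frac{p - N}{p\, (N + p - 2)}\right) \Big(1 + \frac{p}{N}\Big)^{N/p}.
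\]
If $p \le N$, the two factors are at most $1$ and $e$. If $p > N$, they are at most $1 + (p-2)/p^2 \le 9/8$ and $2$.
\end{proof}

The first Dirichlet eigenvalue of an interval of length $L$ is $(\pi_p/L)^p$, and its eigenfunction is symmetric about the midpoint (see Lindqvist \cite{Li2}). On $(0,1)$, the estimate $\max |g| \le \frac{1}{2} \int |g'|$ gives $\pi_p \ge 2$, and the trial function $\min \{t,1-t\}$ gives $\pi_p \le 2\, (p+1)^{1/p}$. Hence
\begin{equation} \label{2.2}
2 \le \pi_p \le 2 \sqrt{3} < 3.5 \quad \text{for } p \ge 2.
\end{equation}
An exponential weight cannot lower this eigenvalue. We verify this by the classical method of the Riccati equation.

\begin{lemma} \label{Lemma 2.4}
For all $\alpha \in \R$ and $g \in W^{1,p}_0(0,L)$,
\[
\int_0^L |g'|^p\, e^{\alpha r}\, dr \ge \Big(\frac{\pi_p}{L}\Big)^p \int_0^L |g|^p\, e^{\alpha r}\, dr.
\]
\end{lemma}

\begin{proof}
Let $0 < \Lambda < (\pi_p/L)^p$ and $F(z) = \Lambda + (p - 1)\, |z|^{p'}$. We claim that
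\[
z' = - F(z) - \alpha z
\]
has a solution on $[0,L]$. If the right-hand side has a zero, there is a constant solution. Otherwise each solution decreases from $+ \infty$ to $- \infty$ on an interval of length
\[
\int_\R \frac{dz}{F(z) + \alpha z} = \int_0^\infty \frac{2 F(z)\, dz}{F(z)^2 - \alpha^2 z^2} \ge \int_0^\infty \frac{2\, dz}{F(z)} = \frac{\pi_p}{\Lambda^{1/p}} > L,
\]
which proves the claim. By Young's inequality,
\[
|g'|^p \ge z\, (|g|^p)' - (p - 1)\, |z|^{p'}\, |g|^p.
\]
Multiplying by $e^{\alpha r}$ and integrating by parts gives $\int |g'|^p\, e^{\alpha r} \ge \Lambda \int |g|^p\, e^{\alpha r}$. Now let $\Lambda \to (\pi_p/L)^p$.
\end{proof}

The last lemma of this section is \eqref{1.3}. The result and the idea of the construction belong to \cite{ABP,Bo2}, and the convexity inequality used in it can be found in Belloni and Kawohl \cite{BeK}.

\begin{lemma} \label{Lemma 2.5}
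We have $\lambda_{N+1} \le \lambda_\ominus$.
\end{lemma}

\begin{proof}
Let $w \in \M$ be the positive first eigenfunction of $B$. For $\omega \in S^{N-1}$, let $v_\omega \in \M$ be that of the half ball $\{x \in B : x \cdot \omega > 0\}$. By uniqueness, the functions $v_\omega$ are rotations of one another and depend continuously on $\omega$. Set
\[
h(\omega,t) = \begin{cases}
v_\omega - (1 - t)\, v_{- \omega}, & 0 \le t \le 1\\[5pt]
\big((2 - t)\, v_\omega^p + (t - 1)\, w^p\big)^{1/p}, & 1 \le t \le 2.
\end{cases}
\]
For $t \le 1$ we have $J(h) = \lambda_\ominus\, I(h)$, because $v_\omega\, v_{- \omega} = 0$. For $t \ge 1$ we have $h = \Phi(U)$, where $\Phi$ is the $\ell^p$-norm on $\R^2$ and
\[
U = \big((2 - t)^{1/p}\, v_\omega,\; (t - 1)^{1/p}\, w\big).
\]
H\"older's inequality gives $|\nabla h|^p \le |\nabla U_1|^p + |\nabla U_2|^p$, so $J(h) \le \lambda_\ominus$, while $I(h) = 1$. The function $\Phi$ is Lipschitz and is $C^1$ away from the origin, and $\nabla U = 0$ a.e.\ on $\{U = 0\}$. Hence $h$ is continuous into $W^{1,p}_0(B)$ by dominated convergence.

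Since $h(- \omega,0) = - h(\omega,0)$, the formula $h(\omega,-t) = - h(- \omega,t)$ extends $h$ continuously to $S^{N-1} \times [-2,2]$. The extension never vanishes and equals $\pm w$ at $t = \pm 2$. So $h/I(h)^{1/p}$ is an odd map from the suspension $S^N$ of $S^{N-1}$ into $\M \cap \{J \le \lambda_\ominus\}$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.1}}

The theorem will be deduced from two propositions, which bound $\lambda_\odot$ from below and $\lambda_\ominus$ from above. For $s \in (0,1)$, set
\begin{equation} \label{3.1}
c = \frac{s^3}{(1 - s^3)^2}, \qquad D = c\, (2 - 3s + s^3) = \frac{s^3\, (2 + s)}{(1 + s + s^2)^2},
\end{equation}
and
\begin{equation} \label{3.2}
M_N(s) = (1 + D)^{1/2} \left(1 + \frac{3}{N} + \frac{3}{N\, (N + 2)\, c}\right)^{1/2}.
\end{equation}

\begin{proposition} \label{Proposition 3.1}
Let $N \ge 2$.
\begin{enumroman}
\item \label{3.1.i} If $p > 1$, then $\lambda_\odot^{1/p} \ge \kappa_N\, \nu$.
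\item \label{3.1.ii} If $p \ge 2$, then $\lambda_\odot^{1/p} \ge \nu + L_p$.
\end{enumroman}
\end{proposition}

\begin{proposition} \label{Proposition 3.2}
Let $N \ge 2$.
\begin{enumroman}
\item \label{3.2.i} If $1 < p \le 2$, then $\lambda_\ominus^{1/p} \le M_N(s)\, \nu$ for every $s \in (0,1)$.
\item \label{3.2.ii} If $p \ge 2$, then $\lambda_\ominus^{1/p} \le \nu + (5 \pi_p + e)/8$.
\end{enumroman}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Proposition 3.1}]
\ref{3.1.i} Write $\kappa = \kappa_N$. By Lemma \ref{Lemma 2.1}, it is enough to show that $\mu(1,\kappa) \ge \lambda_1$. We use a rearrangement argument of P\'olya--Szeg\H{o} type \cite{PS}, with normalized volumes.

By \eqref{1.4}, $T := \kappa^N - 1 = \kappa^{N-1} + 1$. The function
\[
\frac{(\xi^{N-1} + 1)^N}{(\xi^N - 1)^{N-1}} = \frac{(1 + \xi^{1-N})^N}{(1 - \xi^{-N})^{N-1}}, \quad \xi > 1,
\]
is decreasing and equals $T$ at $\xi = \kappa$. Taking $\xi = b/a$, we obtain
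\begin{equation} \label{3.3}
a^{N-1} + b^{N-1} \ge T \left(\frac{b^N - a^N}{T}\right)^{1 - 1/N}, \quad 1 \le a < b \le \kappa.
\end{equation}

By density, it suffices to consider functions $g \ge 0$ on $[1,\kappa]$ that vanish at the endpoints and are piecewise affine with nonzero slopes. The function
\[
V(t) = \frac{1}{T} \int_{\{g > t\}} N r^{N-1}\, dr, \quad 0 \le t \le \max g,
\]
decreases continuously from $1$ to $0$. Apart from finitely many $t$,
\[
T\, |V'(t)| = \sum_{g(r) = t} \frac{N r^{N-1}}{|g'(r)|},
\]
which is bounded away from zero. So $v(x) = V^{-1}(|x|^N)$ is Lipschitz in $\overline{B}$ and vanishes on $\partial B$. Since $|\{v > t\}| = |B|\, V(t)$,
\[
\frac{I(v)}{|B|} = \frac{1}{T} \int_1^\kappa g^p\, N r^{N-1}\, dr, \qquad \frac{J(v)}{|B|} = \int_0^{\max g} \frac{\big(N\, V^{1 - 1/N}\big)^p}{|V'|^{p-1}}\, dt.
\]
Applying \eqref{3.3} to the smallest and the largest solution of $g(r) = t$ gives
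\[
P(t) := \sum_{g(r) = t} N r^{N-1} \ge T\, N\, V(t)^{1 - 1/N}.
\]
By a change of variable and H\"older's inequality for the sum,
\begin{align*}
\int_1^\kappa |g'|^p\, N r^{N-1}\, dr & = \int_0^{\max g} \sum_{g(r) = t} N r^{N-1}\, |g'(r)|^{p-1}\, dt\\[5pt]
& \ge \int_0^{\max g} \frac{P^p}{(T\, |V'|)^{p-1}}\, dt \ge \frac{T\, J(v)}{|B|}\\[5pt]
& \ge \lambda_1\, \frac{T\, I(v)}{|B|} = \lambda_1 \int_1^\kappa g^p\, N r^{N-1}\, dr.
\end{align*}

\ref{3.1.ii} Write $L = L_p$. By Lemma \ref{Lemma 2.1}, it is enough to show that $\mu(\nu,\nu + L) \ge 1$. Let $r = \nu + \theta L$ with $\theta \in [0,1]$, and let $h = \log (1 + L/\nu)$. Then $\log (r/\nu) = \log (1 - \theta + \theta e^h)$. As a function of $h$, the last expression has value $0$ and slope $\theta$ at $h = 0$, and its second derivative lies in $[0,1/4]$. Therefore
\[
\theta h \le \log (r/\nu) \le \theta h + h^2/8
\]
(this is Hoeffding's lemma). Also $h^2 \le e^h - 1 = L/\nu \le pL/N$ by Lemma \ref{Lemma 2.2} \ref{2.2.i}, so
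\[
e^{(N-1)\, \theta h} \le (r/\nu)^{N-1} \le e^{pL/8}\, e^{(N-1)\, \theta h}.
\]
Since $\theta$ is an affine function of $r$, Lemma \ref{Lemma 2.4} gives
\[
\mu(\nu,\nu + L) \ge \left(\frac{\pi_p}{L\, e^{L/8}}\right)^p.
\]
By \eqref{1.5}, $L\, e^{L/8}$ is a convex function of the number $\pi_p$. Its value at $2$ is $1.59\, e^{1.59/8} < 1.94$, and its value at $3.5$ is $2.5275\, e^{2.5275/8} < 3.47$. In view of \eqref{2.2}, it follows that $L\, e^{L/8} < \pi_p$.
\end{proof}

For the upper bounds we write $x = (x_1,x') \in \R \times \R^{N-1}$. By scaling, if $u \not\equiv 0$ is Lipschitz on $\R^N$ and is supported in $\{x_1 \ge 0,\, |x| \le R\}$, then
\begin{equation} \label{3.4}
\lambda_\ominus \le R^p\, \frac{J(u)}{I(u)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Proposition 3.2}]
\ref{3.2.i} Let $a = s^3/(1 - s^3)$, so that $c = a\, (1 + a)$, and let
\[
\sigma(t) = \frac{t + \sqrt{t^2 + 4c}}{2} - a.
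\]
This is an increasing diffeomorphism of $[-1,1]$ onto $[0,1]$, and
\begin{equation} \label{3.5}
\sigma'(t) + \sigma'(-t) = 1, \qquad \frac{1}{\sigma'(t)} + \frac{1}{\sigma'(-t)} = 4 + \frac{t^2}{c}.
\end{equation}
Define $u(\sigma(y_1),y') = \phi(|y|)$ for $y \in B$, and $u = 0$ elsewhere.

First we locate the support of $u$. If $z = \sigma(t) + a$, then $z > 0$ and $t = z - c/z$. By the inequality between the arithmetic and geometric means,
\[
\sigma(t)^2 - t^2 = a^2 + 2c - \Big(az + az + \frac{c^2}{z^2}\Big) \le a^2 + 2c - 3\, (ac)^{2/3} = D,
\]
where we used $a^2 = c\, s^3$ and $(ac)^{2/3} = c\, s$. So $x_1 \ge 0$ and $|x|^2 \le 1 + D$ on the support of $u$.

Now write $y = r \omega$ and $\sigma' = \sigma'(r \omega_1)$. By the first identity in \eqref{3.5}, $\avg{2 \sigma'} = 1$ for each $r$. Hence
\begin{gather*}
I(u) = \frac{|S^{N-1}|}{2} \int_0^1 \phi^p\, r^{N-1}\, dr,\\[5pt]
J(u) = \frac{|S^{N-1}|}{2} \int_0^1 |\phi'|^p \avg{2 \sigma' \Big(1 - \omega_1^2 + \frac{\omega_1^2}{(\sigma')^2}\Big)^{p/2}} r^{N-1}\, dr.
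\end{gather*}
Since $p \le 2$, Jensen's inequality for the probability density $2 \sigma'$ bounds the mean value in the last line by the $(p/2)$-th power of
\begin{align*}
\avg{2 \sigma'\, (1 - \omega_1^2) + \frac{2\, \omega_1^2}{\sigma'}} & = \avg{1 - \omega_1^2 + \omega_1^2\, \Big(4 + \frac{r^2 \omega_1^2}{c}\Big)}\\[5pt]
& \le 1 + \frac{3}{N} + \frac{3}{N\, (N + 2)\, c}.
\end{align*}
Here we paired $\omega$ with $- \omega$ and used \eqref{3.5} and \eqref{2.1}. The assertion now follows from \eqref{3.4}.

\ref{3.2.ii} With $\tau$ as in Lemma \ref{Lemma 2.3}, define $a > 0$ and $\beta \in (0,1)$ by
\begin{equation} \label{3.6}
a^2 = \frac{\pi_p}{4 \nu}, \qquad \frac{1}{\beta^2} - 1 = \frac{\pi_p}{\nu\, \tau}.
\end{equation}
Let $\chi$ be the first eigenfunction of the interval $(0,2a)$ with $\chi(a) = 1$. Our trial function lives on a short cylinder capped by half an ellipsoid:
\[
u(x) = \begin{cases}
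0, & x_1 \le 0\\[3pt]
\chi(x_1)\, \phi(|x'|), & 0 \le x_1 \le a\\[3pt]
\phi\Big(\sqrt{(x_1 - a)^2/\beta^2 + |x'|^2}\Big), & x_1 \ge a.
\end{cases}
\]

In the slab $0 < x_1 < a$, the triangle inequality in $L^{p/2}$ gives
\[
\|\nabla u\|_p^2 \le \|\partial_1 u\|_p^2 + \|\nabla_{x'} u\|_p^2 \le \left(\Big(\frac{\pi_p}{2a}\Big)^2 + \nu^2\right) \|u\|_p^2,
\]
by the symmetry of $\chi$ and Lemma \ref{Lemma 2.2} \ref{2.2.ii}. In the half space $x_1 > a$, the substitution $x = (a + \beta y_1,y')$ and the same triangle inequality give
\[
\frac{\|\nabla u\|_p^2}{\|u\|_p^2} = \nu^2 \avg{\big(1 + (\beta^{-2} - 1)\, \omega_1^2\big)^{p/2}}^{2/p} \le \nu^2\, \big(1 + (\beta^{-2} - 1)\, \tau\big).
\]
By \eqref{3.6}, both constants equal $\nu\, (\nu + \pi_p)$. Raising the two estimates to the power $p/2$ and adding the contributions of the two regions, we get
\[
J(u) \le \big(\nu\, (\nu + \pi_p)\big)^{p/2}\, I(u).
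\]

On the cylinder, $|x|^2 \le 1 + a^2$. On the cap,
\[
|x|^2 \le (a + \beta y_1)^2 + 1 - y_1^2 \le 1 + \frac{a^2}{1 - \beta^2} = 1 + \frac{\pi_p + \nu\, \tau}{4 \nu}.
\]
So \eqref{3.4} and Lemma \ref{Lemma 2.3} yield
\[
\lambda_\ominus^{2/p} \le (\nu + \pi_p) \Big(\nu + \frac{\pi_p + e}{4}\Big) \le \Big(\nu + \frac{5 \pi_p + e}{8}\Big)^2,
\]
as claimed.
\end{proof}

It remains to compare the constants in the first parts of the two propositions. This step does not involve $p$.

\begin{lemma} \label{Lemma 3.3}
For every $N \ge 2$ there is an $s \in (0,1)$ with $M_N(s) < \kappa_N$.
\end{lemma}

\begin{proof}
The function $G_N(M) = M^{N-1}\, (M - 1)$ increases for $M \ge 1$. By \eqref{1.4}, we need a number $M \ge M_N(s)$ with $G_N(M) < 2$.

For $N \le 22$ we evaluate \eqref{3.2} directly. In the table below, $M$ is an upper bound for $M_N(s)$ and $G$ is an upper bound for $G_N(M)$.
\begin{center}
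\small
\begin{tabular}{cccc|cccc|cccc}
$N$ & $s$ & $M$ & $G$ & $N$ & $s$ & $M$ & $G$ & $N$ & $s$ & $M$ & $G$\\
\hline
2 & 2/3 & 1.9187 & 1.77 & 9 & 0.6 & 1.2756 & 1.94 & 16 & 0.5 & 1.1744 & 1.95\\
3 & 2/3 & 1.6578 & 1.81 & 10 & 0.6 & 1.2537 & 1.95 & 17 & 0.5 & 1.1659 & 1.94\\
4 & 2/3 & 1.5187 & 1.82 & 11 & 0.6 & 1.2359 & 1.97 & 18 & 0.5 & 1.1585 & 1.94\\
5 & 2/3 & 1.4326 & 1.83 & 12 & 0.55 & 1.2200 & 1.97 & 19 & 0.5 & 1.1519 & 1.94\\
6 & 2/3 & 1.3744 & 1.84 & 13 & 0.55 & 1.2063 & 1.96 & 20 & 0.5 & 1.1461 & 1.95\\
7 & 2/3 & 1.3325 & 1.87 & 14 & 0.55 & 1.1947 & 1.97 & 21 & 0.5 & 1.1408 & 1.97\\
8 & 2/3 & 1.3010 & 1.90 & 15 & 0.5 & 1.1841 & 1.97 & 22 & 0.5 & 1.1361 & 1.99
\end{tabular}
\end{center}

For $N \ge 23$ we bound the geometric mean in \eqref{3.2} by the arithmetic mean:
\[
M_N(s) \le 1 + \frac{C_N(s)}{N}, \qquad C_N(s) = \frac{1}{2} \left(N D + 3 + \frac{3}{(N + 2)\, c}\right).
\]
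For fixed $s$, the quantity $C_N(s)$ is convex in $N$. For fixed $C \in (0,4]$, the quantity $G_N(1 + C/N)$ decreases in $N \ge 23$, because
\[
\frac{d}{dN}\, \log G_N\Big(1 + \frac{C}{N}\Big) = \log \Big(1 + \frac{C}{N}\Big) - \frac{C + 1}{N + C} \le \frac{C^2 - N}{N\, (N + C)} < 0.
\]
To settle a range $N_1 \le N \le N_2$, it is therefore enough to check that $C_N(s) \le C$ at both endpoints and that $G_{N_1}(1 + C/N_1) < 2$. The next table gives $s$, $C$, and an upper bound $G$ for $G_{N_1}(1 + C/N_1)$.
\begin{center}
\small
\begin{tabular}{c|ccccc}
$[N_1,N_2]$ & $[23,24]$ & $[25,28]$ & $[29,34]$ & $[35,52]$ & $[53,99]$\\
\hline
$s$ & 0.45 & 0.4 & 0.4 & 1/3 & 0.28\\
$C$ & 3.01 & 3.07 & 3.15 & 3.28 & 3.50\\
$G$ & 1.96 & 1.98 & 1.95 & 1.98 & 1.84
\end{tabular}
\end{center}

Finally, for $N \ge 100$ choose $s$ so that $c = 1/N$. Since $D \le 2c$ by \eqref{3.1}, we have $C_N(s) \le 4$, and $G_N(1 + 4/N) \le G_{100}(1.04) < 1.95$.
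\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
\ref{1.1.i} With $s$ from Lemma \ref{Lemma 3.3}, the first parts of Propositions \ref{Proposition 3.1} and \ref{Proposition 3.2} give
\[
\lambda_\ominus^{1/p} \le M_N(s)\, \nu < \kappa_N\, \nu \le \lambda_\odot^{1/p}.
\]

\ref{1.1.ii} Since $e/8 < 0.34$, their second parts give $\lambda_\ominus^{1/p} < \nu + L_p \le \lambda_\odot^{1/p}$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.2}}

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
A nontrivial radial solution of \eqref{1.1} with $\lambda > \lambda_1$ changes sign. Hence $\lambda \ge \lambda_\odot > \lambda_\ominus$ by Theorem \ref{Theorem 1.1}, which is the first assertion. For $m = 2,\dots,N+1$, Lemma \ref{Lemma 2.5} gives
\[
\lambda_1 < \lambda_2 \le \lambda_m \le \lambda_{N+1} \le \lambda_\ominus < \lambda_\odot,
\]
and the remaining assertions follow.
\end{proof}

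Our estimates leave the following questions undecided.
\begin{enumroman}
\item Does equality hold throughout \eqref{1.3} for all $p$ and $N$, as it does for $p = 2$?
\item For which $p$ and $N$ is $\lambda_{N+2} < \lambda_\odot$?
\item Does \eqref{1.2} hold in every spherical shell? The trial functions of Proposition \ref{Proposition 3.2} do not respect a hole.
\end{enumroman}

\end{document}
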